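# One inequality for the systole and the hyperbolic distance of a punctured sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sugawa, Vuorinen and Zhang attached a cross-ratio invariant $Q(A)$ to a punctured sphere $X=\widehat{\mathbb C}\setminus A$. They proved that $Q(A)\sim\pi^2/\operatorname{sys}(X)$ as the systole tends to $0$. They also proved that an explicit distance $d_X$ is bi-Lipschitz to the hyperbolic distance, with constants depending only on $Q(A)$. We derive both theorems from one pointwise bound for the hyperbolic density, obtained by a single application of Ahlfors' lemma. The collar lemma, the simplicity of short geodesics, Teichmüller's modulus theorem and the Beardon–Pommerenke theorem are not needed.

## 1. Introduction

Let $A\subset\widehat{\mathbb C}$ be finite with $0,1,\infty\in A$, and let $X=\widehat{\mathbb C}\setminus A$. Write $\lambda=\lambda_X$ for the hyperbolic density of curvature $-4$ and $h$ for the hyperbolic distance. The systole $\operatorname{sys}(X)$ is the infimum of the lengths of closed geodesics.

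Fix an absolute constant $k>0$ such that

$$\lambda_{\mathbb C\setminus\{0,1\}}(z)\ge \frac1{2k}\qquad(|z|=1,\ z\ne1).\tag{1}$$

We show in §2 that $k$ exists. Its best value is $\Gamma(1/4)^4/(4\pi^2)=4.376\ldots$ [He, J]. This value is used only to turn constants into numbers.

The paper [SVZ] has two main results, Theorems 2.2 and 4.4, and we prove both. All numbering refers to its 2017 arXiv version.

### The systole

Put

$$\operatorname{cr}(a,a',b,b')=\frac{(a-b)(a'-b')}{(a-a')(b-b')},\qquad 
Q=Q(A)=\max_{A=A_1\sqcup A_2}\ \min_{\substack{a\ne a'\in A_1\\ b\ne b'\in A_2}}\log^+|\operatorname{cr}(a,a',b,b')|.$$

The maximum is over partitions into two sets of at least two points each, and $Q=0$ if $A$ has three points. Both $Q$ and the systole are Möbius invariant, so our normalisation of $A$ loses nothing.

**Theorem A.** *For every $A$,*

$$Q\le\frac{\pi^2}{\operatorname{sys}(X)}<Q+\pi k+7 .$$

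*In particular, if $0<\varepsilon<\pi^2$ and $\operatorname{sys}(X)\le\min\{\tfrac12,\ \varepsilon/(\pi k+7)\}$, then $(\pi^2-\varepsilon)/\operatorname{sys}(X)<Q$.*

This contains [SVZ, Theorem 2.2]. With the best $k$ we have $\pi k+7<21$.

### The distance

For a finite puncture $a$, let $r_a$ and $R_a$ be the least and greatest distances from $a$ to another finite puncture. Define

$$\tau_a(z)=\log\frac{r_a}{|z-a|}\quad(a\neq\infty),\qquad \tau_\infty(z)=\log\frac{|z|}{R_0}.$$

The *cusps* $E_a=\{z\in X:\tau_a(z)\ge1\}$, $a\in A$, are pairwise disjoint. The cusp $E_a$ is bounded by the circle $\Gamma_a=\{\tau_a=1\}$. Its centre is $c_a=a$ for finite $a$, and $c_\infty=0$. Let

$$W=\{z\in X:\tau_a(z)\le1\text{ for all }a\in A\}.$$

Fix parameters $\kappa\in[\frac12,1]$ and $S_a\in[\frac\pi4,\pi]$. Let $\delta(z)$ be the Euclidean distance from $z$ to the nearest puncture, and put $\hat\delta(z)=\min\{\delta(z),\kappa|z|\}$. Let $\hat q$ be the path distance of the metric $|dz|/\hat\delta(z)$ on $X$. For $z,w\in E_a$, let $\theta\in[0,\pi]$ be the angle between $z-c_a$ and $w-c_a$, and put

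$$D_a(z,w)=S_a\left(\frac{2\theta/\pi}{\max\{\tau_a(z),\tau_a(w)\}}+\left|\log\frac{\tau_a(z)}{\tau_a(w)}\right|\right).$$

Finally, define the symmetric function

$$d_X(z,w)=\begin{cases}
\hat q(z,w),& z,w\in W,\\
D_a(z,w),& z,w\in E_a,\\
\inf_{\zeta\in\Gamma_a}\{D_a(z,\zeta)+\hat q(\zeta,w)\},& z\in E_a,\ w\in W,\\
\inf_{\zeta\in\Gamma_a,\ \zeta'\in\Gamma_b}\{D_a(z,\zeta)+\hat q(\zeta,\zeta')+D_b(\zeta',w)\},& z\in E_a,\ w\in E_b,\ a\ne b.
\end{cases}$$

**Theorem B.** *For every $A$ and every choice of the parameters,*

$$h\le d_X\le B\,h,\qquad B=2Q+20(k+1).$$

*Where the cases defining $d_X$ overlap, this holds for each applicable formula.*

With the best $k$ we have $B<2Q+108$. The choice $\kappa=\frac12$, $S_0=S_\infty=\frac\pi4$, and $S_a=\frac\pi2$ otherwise, gives [SVZ, Theorem 4.4]. We allow a range of parameters because, for that choice, $\hat q$ and $D_a$ do not match exactly on the circles $\Gamma_a$. In §6 we give values for which they do match, and check that $d_X$ is then a metric.

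### Previous proofs

The only earlier proofs I know are those of [SVZ], which treat the two theorems separately.

For the systole, [SVZ] uses Yamada's theorem [Y] that short primitive geodesics are simple, and then the collar lemma [Ha]. A form of Teichmüller's modulus theorem [AW] supplies a round annulus inside the collar.

For the distance, [SVZ] uses the Beardon–Pommerenke theorem [BP] and a case analysis bounding the Beardon–Pommerenke function on $W$. It also uses the cusp estimates of Sugawa and Zhang [SZ] and the Martin–Osgood formula for the quasihyperbolic distance.

### What is new

The contribution here is the proof: all of these ingredients are replaced by Lemma 1 and its integrated form, Lemma 2. The cusp estimate of [SZ] is reproved along the way, with constant below $24$ as in [SVZ]. I do not claim better numerical constants. Tracking the collar argument of [SVZ], for instance, gives the smaller additive constant $3\pi$ in Theorem A.

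The technique behind Lemma 1, gluing metrics and applying Ahlfors' lemma, is classical; see [KR, §4] for its use at an isolated boundary point. For three punctures, Lemma 1 is the inequality of Hempel and Jenkins [He, J]. Related density bounds in terms of round annuli appear in [BP, SV, BEFS]. Lemma 3 is a version of [SVZ, Lemma 2.1] with a shorter proof. The easy half of Theorem A, Step 3 of §5 and the triangle inequality in §6 follow [SVZ], and are proved here in full.

## 2. Background

We use three textbook facts.

**(a) Schwarz–Pick.** The hyperbolic density decreases when the domain grows, and holomorphic coverings are local isometries. Comparison with a disc gives $\lambda\le1/\delta$. The punctured discs $\{0<|z|<r\}$ and $\{r<|z|<\infty\}$ have density

$$\frac1{2|z|\,\bigl|\log(|z|/r)\bigr|}.$$

The *modulus* of $\{r<|z|<R\}$ is $\log(R/r)$. If it equals $\pi T$, then the density of this annulus is

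$$\frac1{2T|z|\cos(t/T)},\qquad t=\log\frac{|z|}{\sqrt{rR}}.$$

So the core circle $t=0$ of an annulus of modulus $m$ has length $\pi^2/m$.

**(b) Geodesics.** Any two points of $X$ are joined by a shortest path. A closed geodesic is shortest in its free homotopy class. A circle in $X$ with at least two punctures on each side is freely homotopic to a closed geodesic.

**(c) Ahlfors' lemma** [A]. *Let $\rho>0$ be continuous on $X$. Suppose that near each point $z_0$ there is a smooth density $\sigma\le\rho$ of curvature $-4$ with $\sigma(z_0)=\rho(z_0)$. Then $\rho\le\lambda$.*

We recall the proof. Lift $\rho$ to the unit disc, and let $\lambda_r=r/(r^2-|z|^2)$ with $r<1$. The ratio $\rho/\lambda_r$ attains a maximum in $|z|<r$. At that point $0\ge\Delta\log(\sigma/\lambda_r)=4(\sigma^2-\lambda_r^2)$, so the maximum is at most $1$. Now let $r\to1$.

**Existence of $k$.** Squaring is a covering of $\mathbb C\setminus\{0,1\}$ by $\mathbb C\setminus\{0,\pm1\}$. Write a point $z\neq1$ of the unit circle as $w^2$ with $\operatorname{Re}w\le0$. By (a),

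$$2\lambda_{\mathbb C\setminus\{0,1\}}(z)=\lambda_{\mathbb C\setminus\{0,\pm1\}}(w)\ge\lambda_{\mathbb C\setminus\{0,1\}}(w).$$

The right side has a positive minimum on the closed left half of the unit circle. This proves (1).

## 3. The inequality

In this section we use only that $A$ contains $\infty$ and at least two other points.

Let $a$ be a finite puncture. Draw the circles centred at $a$ through the other finite punctures. They cut $\mathbb C\setminus\{a\}$ into two punctured discs and finitely many annuli, possibly none. Call these annuli the *gaps* about $a$.

Let $M$ be the largest modulus of a gap about any finite puncture, with $M=0$ if there is no gap. Put

$$T=k+\frac M\pi,\qquad s_a(z)=\operatorname{dist}\bigl(\log|z-a|,\ [\log r_a,\log R_a]\bigr).$$

Thus $s_a$ vanishes except in the two punctured discs.

**Lemma 1.** *For every finite puncture $a$ and every $z\in X$,*

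$$\lambda(z)\ge\frac1{2|z-a|\,(T+s_a(z))}.$$

*Proof.* Translate $a$ to $0$. If $b\neq0$ is a finite puncture, then $X\subset\mathbb C\setminus\{0,b\}$. So (1) gives $\lambda\ge1/(2k|z|)$ on the circle $|z|=|b|$. This proves the lemma on all the circles we drew.

Let $G$ be one of the regions into which they cut $\mathbb C\setminus\{0\}$. Define

$$\sigma(z)=\begin{cases}\dfrac1{2|z|\,(T+s_a(z))}&\text{if $G$ is a punctured disc},\\[3mm]
\dfrac1{2T|z|\cos(t/T)},\quad t=\log\dfrac{|z|}{\sqrt{rR}},&\text{if $G$ is a gap }\{r<|z|<R\}.\end{cases}$$

By (a), $\sigma$ is the hyperbolic density of a larger punctured disc or annulus, so it has curvature $-4$. It suffices to show that $\sigma\le\lambda$ on $G$.

On the closure of a gap we have $|t|\le M/2<\pi T/2$. Since $\cos x\ge1-2|x|/\pi$ for $|x|\le\pi/2$, it follows that

$$T\cos(t/T)\ge T-M/\pi=k.$$

Hence, for both kinds of region, $\sigma\le1/(2k|z|)\le\lambda$ on $X\cap\partial G$.

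Let $\rho=\max\{\sigma,\lambda\}$ on $G$ and $\rho=\lambda$ on $X\setminus G$. Then $\rho$ is continuous, and at each point either $\lambda$ or $\sigma$ supports it as required in (c). Therefore $\rho\le\lambda$. ∎

**Lemma 2.** *Let $\gamma$ be a path in $X$ of hyperbolic length $L>0$, with $s_a\le s$ at both endpoints. Put $\Lambda=\int_\gamma|dz|/|z-a|$. Then*

$$\frac1L\le\frac{2(T+s)}{\Lambda}+\frac12 .$$

*Proof.* Parametrise $\gamma$ by $x=\int|dz|/|z-a|\in[0,\Lambda]$. Then $s_a$ is $1$-Lipschitz in $x$, so $s_a\le s+\min\{x,\Lambda-x\}$. Its mean value is thus at most $s+\Lambda/4$. By Lemma 1 and the convexity of $y\mapsto1/y$,

$$L\ge\int_0^\Lambda\frac{dx}{2(T+s_a)}\ge\frac{\Lambda}{2(T+s+\Lambda/4)}.\qquad∎$$

It remains to compare $M$ with $Q$.

**Lemma 3.** $Q\le M<Q+2$.

*Proof.* Suppose $Q>0$, and take a maximising partition. Its two parts play symmetric roles, so we may assume $\infty\in A_2$. Fix $a\in A_1$. Let $a'\in A_1$ be farthest from $a$, and let $b\in A_2$ be nearest to $a$. Then

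$$\frac{|b-a|}{|a'-a|}=|\operatorname{cr}(a,a',b,\infty)|\ge e^Q>1.$$

So the circles about $a$ through $a'$ and $b$ bound a gap of modulus at least $Q$.

For the second inequality we may assume $M\ge2$. Translate a gap of modulus $M$ to $\{r<|z|<R\}$. It has at least two punctures on each side. If $|a|,|a'|\le r$ and $|b|,|b'|\ge R$, then, with $1/\infty=0$,

$$|\operatorname{cr}(a,a',b,b')|=\frac{|1-a/b|\,|1-a'/b'|}{|a-a'|\,|1/b-1/b'|}\ge\frac{(1-e^{-2})^2}{4}\,e^{M}>e^{M-2}.$$

Hence $Q>M-2$. ∎

## 4. Proof of Theorem A

If $M>0$, the core circle of a gap of modulus $M$ has length at most $\pi^2/M$ in $X$, by (a). It has at least two punctures on each side, so (b) gives $\operatorname{sys}(X)\le\pi^2/M$. In all cases, therefore, $Q\le M\le\pi^2/\operatorname{sys}(X)$.

Conversely, let $\gamma$ be any closed geodesic, simple or not, and let $\ell$ be its length. Since $\gamma$ is not contractible in $X$, its Euclidean convex hull contains a puncture $a$. We make two observations.

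* **We have $\Lambda=\int_\gamma|dz|/|z-a|\ge2\pi$.** Otherwise a continuous branch of $\arg(z-a)$ along $\gamma$ has total variation less than $2\pi$. It then returns to its initial value, so its range has length less than $\pi$. Thus $\gamma$ lies in an open half-plane that omits $a$, contrary to the choice of $a$.

* **Some point of $\gamma$ has $s_a=0$.** Otherwise $\gamma$ lies in one of the two punctured discs where $s_a>0$. Scaling $\gamma$ towards the puncture then makes it arbitrarily short, by (a). This contradicts (b).

Start and end $\gamma$ at such a point. Lemma 2 with $s=0$ gives $1/\ell\le T/\pi+1/2$. Taking the supremum over $\gamma$ and using Lemma 3, we obtain

$$\frac{\pi^2}{\operatorname{sys}(X)}\le M+\pi k+\frac{\pi^2}2<Q+\pi k+7.$$

Under the last hypothesis of the theorem, $\varepsilon/\operatorname{sys}(X)\ge\pi k+7$, and the last assertion follows. ∎

## 5. Proof of Theorem B

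### Step 1. On each cusp $E_a$ we have $h\le D_a\le Bh$.

Let $c=c_a$, and choose a finite puncture $b$ with $\tau_a(b)=0$. The three-point set $\{c,b,\infty\}$ has no gaps, so for this set $T=k$ and $s_c=|\tau_a|$. Since $X\subset\mathbb C\setminus\{c,b\}$, Lemmas 1 and 2 for this set give

$$\lambda(z)\ge\frac1{2|z-c|\,(k+|\tau_a(z)|)}\qquad(z\in X)\tag{2}$$

and

$$\frac1L\le\frac{2(k+s)}\Lambda+\frac12.\tag{3}$$

Here (3) applies to any path in $X$ of hyperbolic length $L>0$ with $|\tau_a|\le s$ at its endpoints, and $\Lambda=\int|dz|/|z-c|$.

Let $z,w\in E_a$ with $\tau:=\tau_a(z)\ge\tau':=\tau_a(w)\ge1$. Write $h=h(z,w)$ and

$$F=\frac\theta\tau+\log\frac\tau{\tau'}.$$

We claim that

$$2h\le F\le Ch,\qquad C=4(k+1)+\frac\pi2.\tag{4}$$

For the lower bound, go radially from $w$ to the level $\tau_a=\tau$, and then along the shorter circular arc to $z$. In the punctured disc $\{\tau_a>0\}\subset X$ this path has length $F/2$, by (a).

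For the upper bound, (2) shows that $\log(k+|\tau_a|)$ is $2$-Lipschitz for the hyperbolic distance. Since $1/t\le(k+1)/(k+t)$ for $t\ge1$,

$$\log\frac\tau{\tau'}\le(k+1)\log\frac{k+\tau}{k+\tau'}\le2(k+1)h.$$

If $\theta>0$, apply (3) with $s=\tau$ to a shortest path from $z$ to $w$. This path has $\Lambda\ge\theta$, so

$$\frac\theta\tau\le\left(\frac{2(k+\tau)}\tau+\frac\theta{2\tau}\right)h\le\left(2(k+1)+\frac\pi2\right)h.$$

Adding these two bounds proves (4). Since $F/2\le D_a\le\pi F$ and $\pi C\le20(k+1)\le B$, Step 1 follows.

### Step 2. On $W$ we have $h\le\hat q\le Bh$.

The lower bound follows from $\lambda\le1/\delta\le1/\hat\delta$. For the upper bound, let $\gamma$ be a shortest hyperbolic path between two points of $W$. We show that each part of $\gamma$ has $\hat q$-length at most $B$ times its hyperbolic length. Note that $\hat\delta\ge\delta/2$, because $0\in A$.

*The part in $W$.* Let $u\in W$, and let $a$ be a nearest puncture. Then

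$$r_a/e\le|u-a|\le|u|\le eR_0\le2eR_a.$$

Hence $s_a(u)\le\log(2e)<2$, and Lemmas 1 and 3 give

$$\frac1{\hat\delta(u)}\le\frac2{|u-a|}\le4(T+2)\lambda(u)\le(2Q+4k+12)\lambda(u)\le B\lambda(u).$$

*The part outside $W$.* This is a union of arcs, each lying in a cusp $E_a$ with endpoints on $\Gamma_a$. Such an arc is a shortest path, so (4) bounds its length by $L\le\pi/2$. By (3) with $s=1$,

$$\Lambda\le\frac{2(k+1)L}{1-L/2}\le10(k+1)L.$$

On $E_a$ we have $\delta(u)=|u-a|$ if $a$ is finite, and $\delta(u)\ge(1-1/e)|u|$ if $a=\infty$. In both cases $\hat\delta(u)\ge|u-c_a|/2$. So the $\hat q$-length of the arc is at most $2\Lambda\le BL$.

### Step 3. The mixed cases.

By Steps 1 and 2 and the triangle inequality for $h$, every sum in the definition of $d_X(z,w)$ is at least $h(z,w)$.

For the upper bound, take a shortest hyperbolic path from $z\in E_a$ to $w$. It meets $\Gamma_a$ at some point $\zeta$. If $w\in E_b$ with $b\ne a$, it later meets $\Gamma_b$ at some point $\zeta'$. Hyperbolic distances add along this path, so by Steps 1 and 2 the corresponding sum is at most $Bh(z,w)$. ∎

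**Remark.** Inequality (4) and Step 3 also prove the general gluing result [SVZ, Theorem 3.4]. There $\hat q$ is replaced by any distance $\mu$ with $K_1h\le\mu\le K_2h$ on $W$, and the $S_a>0$ are arbitrary. The term $2\theta/\pi$ is replaced by $f_a(\theta)$ with $L_1\theta\le f_a(\theta)\le L_2\theta$. We take $L_1\le1\le L_2$, as is done implicitly there.

Then $S_aL_1F\le D_a\le S_aL_2F$, so

$$\min\{2L_1\min_aS_a,\ K_1\}\,h\le d_X\le\max\{CL_2\max_aS_a,\ K_2\}\,h.$$

With the best $k$ we have $C<24$, the bound stated in [SVZ].

## 6. Parameters for which $d_X$ is a metric

This section is not needed for the inequalities above.

With the parameters printed in the arXiv version of [SVZ], one has $\hat q=2\theta$ but $D_0=\theta/2$ on $\Gamma_0$. Also, for $\kappa=\frac12$ the identity $\hat\delta(z)=|z-a|$ can fail on $\Gamma_a$ with $a\ne0,\infty$. An example is $A=\{0,1,\infty\}$, $a=1$, $z=1-1/e$. Both mismatches disappear for

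$$\kappa=\frac35,\qquad S_0=S_\infty=\frac{5\pi}6,\qquad S_a=\frac\pi2\quad(a\ne0,\infty).$$

Theorem B covers these values. We check that they make $d_X$ a metric.

*The pieces match.* Let $a\ne0,\infty$. On $\Gamma_a$ we have $|z|\ge(e-1)|z-a|$. Since $\kappa(e-1)>1$, this gives $\hat\delta=|z-a|$ there. On $\Gamma_0$ and $\Gamma_\infty$ we have $\hat\delta=\kappa|z|$, since $\kappa<1-1/e$.

Everywhere on $X$ we have $\hat\delta\le|z-a|$ and $\hat\delta\le\kappa|z|$. So the shorter arcs of these circles are shortest paths for $\hat q$. Thus $\hat q=\theta=D_a$ on $\Gamma_a$, while on $\Gamma_0$ and $\Gamma_\infty$ both $\hat q$ and the cusp distance equal $5\theta/3$.

*Each $D_a$ satisfies the triangle inequality.* Take $z,w,\tau,\tau',\theta$ as in Step 1, and let $u\in E_a$ have $\tau_a(u)=t$. If $t\le\tau$, the inequality $D_a(z,w)\le D_a(z,u)+D_a(u,w)$ holds separately for the angular and radial terms. If $t>\tau$, then

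$$D_a(z,u)+D_a(u,w)\ge S_a\left(\frac{2\theta}{\pi t}+\log\frac{t^2}{\tau\tau'}\right).$$

The right side increases for $t\ge1$ and equals $D_a(z,w)$ at $t=\tau$.

*Gluing.* Consider finite chains from $z$ to $w$ in which each step is a $\hat q$-step between points of $W$ or a $D_a$-step between points of $E_a$. Consecutive steps of the same kind can be merged without increasing the total length. A step with both ends on $\Gamma_a$ can be counted as either kind.

These two operations reduce every chain to one of the four forms defining $d_X$. Hence $d_X$ is the infimum of the lengths of chains, and so it satisfies the triangle inequality. It separates points because $d_X\ge h$.
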